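\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\newcommand{\A}{\mathcal A}

\title{Coloring Circle Arrangements:\\ A Flow Criterion and New Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Felsner, Hurtado, Noy and Streinu (2000) says that simple great-circle arrangements are 3-colorable. We do not settle it. We prove a general criterion for 3-colorability and solve three problems that Chiu, Felsner, Scheucher, Schr\"oder, Steiner and Vogtenhuber (2022) posed about it.

The criterion states that a 4-regular plane graph is 3-colorable unless $x+y+z$ divides the enumerator of the nowhere-zero $\mathbb Z_2^2$-flows of its premedial graph. In particular, an intersecting arrangement is 3-choosable whenever the number of these flows is not a multiple of 9.

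We disprove the conjecture that large great-pseudocircle arrangements have antipodal 3-colorings, and we prove the conjecture that there are infinitely many 4-edge-critical arrangement graphs. Finally, we show that large minimum degree of the intersection graph does not force the fractional chromatic number to approach 3, whereas large connectivity does.
\end{abstract}

\section{Introduction}

By an \emph{arrangement} we mean a finite family of simple closed curves on the sphere, called \emph{pseudocircles}, any two of which are disjoint or meet in exactly two crossings. All our arrangements are \emph{simple}: no point lies on three curves. The crossings and the arcs between them form the \emph{arrangement graph}, a 4-regular plane graph. The \emph{intersection graph} has the pseudocircles as vertices and the crossing pairs as edges. If it is complete, the arrangement is \emph{intersecting}. Arrangements of \emph{great-pseudocircles} are the lifts to the sphere of pseudoline arrangements in the projective plane.

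Koester~\cite{K85} found seven circles whose arrangement graph needs four colors. No such example is known among great-circles.

\begin{conjecture}[Felsner, Hurtado, Noy and Streinu~\cite{FHNS}]\label{c:main}
Simple arrangements of great-circles have 3-colorable arrangement graphs.
\end{conjecture}

Color the faces of an arrangement properly with black and white. The arrangement is \emph{$\triangle$-saturated} if all faces of one color are triangles. Chiu et al.~\cite{C} derived Conjecture~\ref{c:main} for these arrangements from the Four Color Theorem. By a result of Ellingham and Goddyn~\cite{EG}, such graphs are even 3-choosable. Dross, Lu\v zar, Macekov\'a and Sot\'ak~\cite{DLMS} proved 3-choosability when all faces of one color are even. Chiu et al.\ also constructed infinitely many 4-chromatic arrangements, and they showed that $n$ pairwise crossing pseudocircles have fractional chromatic number $\chi_f\le 3+O(1/n)$.

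\paragraph{Results and outline.}
Conjecture~\ref{c:main} remains open. In Section~\ref{s:flow} we give a sufficient condition for 3-colorability that makes no assumption on face sizes. It contains both positive results above. It also shows that in any counterexample, the number of ways to 4-color the white faces, with different colors on touching faces, is divisible by 9.

Section~\ref{s:four} deals with two conjectures of Chiu et al. They conjectured that any $n\ge7$ great-pseudocircles have an \emph{antipodal} 3-coloring, that is, one in which antipodal vertices agree \cite[Conjecture~17(c)]{C}. We show that this fails for infinitely many $n$. They also conjectured that infinitely many arrangement graphs are \emph{4-edge-critical}, that is, 4-chromatic but 3-colorable after deleting any edge \cite[Conjecture~9]{C}. We prove this. Koester's infinite family of 4-regular 4-edge-critical planar graphs~\cite{K90} does not consist of arrangement graphs.

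In Section~\ref{s:frac} we answer \cite[Question~1]{C} in the negative: $\chi_f$ can stay bounded away from 3 even if every pseudocircle crosses linearly many others. The answer becomes positive when minimum degree is replaced by connectivity. For minimum degree $dn$ with $d>1/2$, we improve the bound $3/(2d-1)$ of \cite[Theorem~12]{C} to $3+O(\log n/n)$. Section~\ref{s:disc} collects the remaining problems.

\section{A criterion for 3-colorability}\label{s:flow}

Let $G$ be a connected 4-regular plane graph with $m$ vertices. Its \emph{premedial graph} $H$ has a vertex in each black face and an edge through each vertex of $G$, so $G$ is the medial graph of $H$. We assume that $H$ is bridgeless, which holds for connected arrangements.

Write $a,b,c$ for the nonzero elements of $\mathbb Z_2^2$. A \emph{flow} is a map $f\colon E(H)\to\{a,b,c\}$ whose values sum to zero at each vertex. Put
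\[
F(x,y,z)=\sum_{f\text{ flow}}x^{|f^{-1}(a)|}\,y^{|f^{-1}(b)|}\,z^{|f^{-1}(c)|},
\qquad N=F(1,1,1).
\]
Then $4N$ is the number of proper 4-colorings of the faces of $H$, which correspond to the white faces of $G$. The Four Color Theorem gives $F\ne0$.

\begin{theorem}\label{t:flow}
\begin{enumerate}
\item[(i)] If $x+y+z$ divides $F$ exactly $k$ times, then $G$ becomes 3-colorable after deleting some $k$ vertices. In particular, $G$ is 3-colorable if $x+y+z$ does not divide $F$.
\item[(ii)] If $F(1,1,-2)\neq0$, then $G$ is 3-choosable.
\end{enumerate}
\end{theorem}

The proof expands one product of traces in two ways. The use of spin matrices to count planar edge-colorings goes back to Penrose~\cite{P}.

\begin{proof}
Every vertex $v$ of $G$ has two black corners. Place a complex $2\times2$ matrix in each corner. For every black face, multiply its matrices in counterclockwise order and take the trace. Then multiply all these traces. By multilinearity, this defines a number $\langle A_v\rangle$ for every family of tensors $A_v\in\mathbb C^{2\times2}\otimes\mathbb C^{2\times2}$, $v\in V(G)$. Let
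\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and let $R(x,y,z)=x\,X\otimes X+y\,Y\otimes Y+z\,Z\otimes Z$.

\medskip\noindent\textbf{Claim.} If $A_v=R(x,y,z)$ for all $v$, then $\langle A_v\rangle=2^{|V(H)|}F(x,y,z)$.

\smallskip
Expanding gives a sum over labelings $\sigma\colon E(H)\to\{X,Y,Z\}$. Up to scalars, $X,Y,Z$ multiply as $a,b,c$ add. They are traceless, so only flows contribute. For a flow, the product around a vertex $u$ of $H$ is a scalar matrix $\alpha_uI$. We must show that $\prod_u\alpha_u=1$.

Let $e=uw$ be an edge with $u\ne w$. Write the products at its ends as $B\sigma_e=\alpha_uI$ and $\sigma_eC=\alpha_wI$. As $\sigma_e^2=I$, contracting $e$ creates a vertex with product $BC=\alpha_u\alpha_wI$. After contracting a spanning tree, only loops remain. By planarity, some loop has consecutive ends, and deleting it does not change the product. Repeating this leaves the empty product $I$. This proves the claim.

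\medskip
For the second expansion, let
\[
M(t)=\begin{pmatrix}1\\t\end{pmatrix}\begin{pmatrix}t&-1\end{pmatrix}
=\frac{t^2-1}{2}\,X-i\,\frac{t^2+1}{2}\,Y+tZ .
\]
Then $M(t)^2=0$ and $\operatorname{tr}\bigl(M(t_1)\cdots M(t_r)\bigr)=\prod_j(t_j-t_{j+1})$, with cyclic indices. Every edge of $G$ lies on exactly one black face, which orients it. Hence
\begin{equation}\label{e:P}
\langle M(t_v)\otimes M(t_v)\rangle=\prod_{u\to v}(t_u-t_v)
\end{equation}
is the graph polynomial of $G$.

Let $L$ be a linear functional on polynomials in $t$ with $L(t)=L(t^3)=0$, $L(t^2)=1$ and $L(1)=L(t^4)=\mu$. It annihilates all mixed terms of $M(t)\otimes M(t)$, so
\begin{equation}\label{e:L}
L\bigl(M(t)\otimes M(t)\bigr)=R(\lambda_\mu),\qquad
\lambda_\mu=\Bigl(\frac{\mu-1}{2},\,-\frac{\mu+1}{2},\,1\Bigr).
\end{equation}

For (ii), let $L$ extract the coefficient of $t^2$, so that $\mu=0$. By \eqref{e:L} and the claim, the coefficient of $\prod_vt_v^2$ in \eqref{e:P} equals
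\[
2^{|V(H)|}(-2)^{-m}F(1,1,-2).
\]
If this coefficient is nonzero, then $G$ is 3-choosable by the theorem of Alon and Tarsi~\cite{AT}.

For (i), write $F=(x+y+z)^kF_0$. The points $\lambda_\mu$ are distinct points of the projective line $x+y+z=0$, on which $F_0$ has only finitely many zeros. Choose $\tau>1$ with $F_0(\lambda)\ne0$ for $\lambda=\lambda_{\tau^2}$. The coefficient of $s^k$ in $F(\lambda+(s,0,0))$ is $F_0(\lambda)$. By the claim and multilinearity, there is therefore a set $D$ of $k$ vertices such that $\langle A_v\rangle\neq0$, where $A_v=X\otimes X$ on $D$ and $A_v=R(\lambda)$ elsewhere.

Now apply \eqref{e:L} to
\[
L(g)=(\tau^2-\tau^{-2})\,g(0)+\frac{g(\tau)+g(-\tau)}{2\tau^2},
\]
for which $\mu=\tau^2$. It shows that $R(\lambda)$ is a linear combination of the three tensors $M(t)\otimes M(t)$ with $t\in\{0,\pm\tau\}$. Expanding again, we find values $t_v\in\{0,\pm\tau\}$, $v\notin D$, whose term is nonzero. Since $M(t)^2=0$, adjacent vertices have different values. This is a 3-coloring of $G-D$.
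\end{proof}

If $H$ is cubic, then $F=N(xyz)^{m/3}$, so (ii) covers the $\triangle$-saturated case. If $H$ is bipartite, then the edges with values $a$ and $b$ form a union of even cycles. All terms of $F(1,1,-2)$ then have the same sign, and we recover the bridgeless case of~\cite{DLMS}. If $H$ is cubic except for one vertex of degree 5, as in Koester's example, then $F=\frac N3(xyz)^{(m-1)/3}(x+y+z)$.

The two cases just recovered use the signs of the terms of $F$. The next result uses only their number.

\begin{corollary}\label{c:nine}
If $m\not\equiv1\pmod3$ and $9\nmid N$, then $G$ is 3-choosable. In particular, every intersecting arrangement with $9\nmid N$ is 3-choosable.
\end{corollary}

\begin{proof}
As $F$ is symmetric, it is an integer combination of products $e_1^ie_2^je_3^l$ of elementary symmetric polynomials with $i+2j+3l=m$. Such a product equals $3^{i+j}$ at $(1,1,1)$ and $0^i(-3)^j(-2)^l$ at $(1,1,-2)$. Both values vanish modulo 9 if $i+j\ge2$. Since $m\not\equiv1\pmod 3$, exactly one product remains, and it has $i=0$. Thus $F(1,1,-2)$ is a unit times $N$ modulo 9, and Theorem~\ref{t:flow}(ii) applies. Finally, an intersecting arrangement of $n$ pseudocircles has $m=n(n-1)\not\equiv1\pmod3$.
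\end{proof}

\section{Constructing 4-chromatic graphs}\label{s:four}

\subsection{Arrangements without antipodal 3-colorings}

An antipodal coloring is the same as a coloring of the underlying projective arrangement. The following result combines a family of Blanc~\cite{B} with the parity count of \cite[Lemma~5]{C}.

\begin{theorem}\label{t:anti}
For every $n=24\cdot2^j+2$ with $j\ge0$, some arrangement of $n$ great-pseudocircles has no antipodal 3-coloring.
\end{theorem}

\begin{proof}
For these $n$, Blanc \cite[Section~5]{B} constructed simple projective arrangements of $n$ pseudolines with $t=(n(n-1)-5)/3$ triangles. Two triangles never share an edge, so exactly five edges are \emph{unused}, meaning that they lie on no triangle. As $n$ is even, the faces can be properly colored black and white.

We first show that all triangles have the same color. Triangles with a common vertex agree in color, since otherwise they would share an edge. At least $n-5$ pseudolines have no unused edge. They cross pairwise, so all triangles along them have one color, say black. Every pseudoline therefore has an edge on a black triangle. If it also has an edge on a white triangle, it has at least two unused edges. The three sides of a white triangle would thus give six unused edges, which is impossible.

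Every edge lies on one black face. The black faces are therefore the $t$ triangles and one pentagon. The number $m$ of vertices satisfies $2m=3t+5$, so $t$ is odd. Every vertex lies on two black faces, so an independent set $J$ satisfies $2|J|\le t+2$. By parity, $|J|\le(t+1)/2=(m-1)/3$. Three independent sets cannot cover the vertices.
\end{proof}

The proof applies to any simple projective arrangement with $n\ge8$ even and this number of triangles. Parpalak and Utkin~\cite{PU} report that the count is attained by 50 lines with 815 triangles.

\subsection{An infinite family of edge-critical arrangements}

Let $T_k$ be the triangulation obtained by subdividing every face of the icosahedron regularly into $k^2$ triangles. Its medial graph is the graph of a $\triangle$-saturated arrangement of $6k$ pseudocircles. Indeed, for each antipodal pair of vertices of the icosahedron, the ten faces avoiding the pair form a belt. The subdivision cuts this belt into $k$ rings of triangles, and each ring carries one curve. Curves of the same belt are disjoint. Two different belts overlap in two rhombi, and two curves from these belts cross once in each rhombus.

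Fix a vertex $p$ of the icosahedron, and let $K=v_0v_1v_2v_3v_4$ be the cycle of its neighbors in $T_k$. Add one pseudocircle tightly around the pentagonal face of the arrangement at $p$. This is the \emph{corona extension} of~\cite{C}. Call the resulting arrangement graph $G_k$.

\begin{theorem}\label{t:crit}
For every sufficiently large multiple $k$ of 3, the graph $G_k$ is 4-edge-critical.
\end{theorem}

We use two classical facts.
\begin{enumerate}
\item[(F1)] A connected graph that contains an induced even cycle can be colored from any lists whose sizes are at least the vertex degrees~\cite{ERT}.
\item[(F2)] Let $D$ be a connected subgraph of a 3-connected graph. If two vertices are joined by a path avoiding $D$, then they are joined by an induced path avoiding $D$ whose deletion leaves a connected graph. This is Tutte's lemma on non-separating paths~\cite{T}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
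By \cite[Proposition~6]{C}, the graph $G_k$ is 4-chromatic. It is the medial graph of the plane graph $T^\circ$ obtained from $T_k-p$ by filling $K$ with the following \emph{cap}. Write $e_i=v_iv_{i+1}$. The cap has an inner pentagon with edges $d_0,\dots,d_4$, a zigzag with edges $z_0,\dots,z_9$, and the ten triangles $(e_i,z_{2i},z_{2i+1})$ and $(d_i,z_{2i+1},z_{2i+2})$, with cyclic indices.

Vertices of $G_k$ are edges of $T^\circ$, and edges of $G_k$ are angles of $T^\circ$. We color edges with $a,b,c$ and call an angle \emph{bad} if its two edges agree. For each angle we must find a coloring in which it is the only bad one. We may work up to the dihedral symmetry about $p$.

\paragraph{Centers and spokes.}
In each face of the icosahedron, use integer barycentric coordinates with sum $k$. Call a vertex a \emph{center} if its three coordinates are congruent modulo 3. Every triangle of $T_k$ has exactly one center, and all twelve vertices of degree 5 are centers.

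Deleting the centers leaves a cubic plane graph $Q$ whose faces are hexagons and twelve pentagons, one of which is $K$. For large $k$, the pentagons are far apart. Such a graph is cyclically 5-edge-connected~\cite{Do}, so its dual is 5-connected. It follows that $Q/K$ is 3-connected, and that deleting the vertices of two adjacent faces leaves $Q$ connected.

In each face $f\ne K$ of $Q$, every vertex $v$ is joined to the center by a \emph{spoke}, whose color we denote by $\varphi(v,f)$. A vertex is \emph{plain} if all its spokes have one color. An edge $uv$ of $Q$ is \emph{consistent} if $\varphi(u,f)+\varphi(v,f)$ is nonzero and does not depend on the incident face $f\ne K$. We then color $uv$ with this sum, and its triangles outside the cap have no bad angle.

\medskip\noindent\textbf{Claim 1.}
Suppose the spokes at a set $S\supseteq V(K)$ are colored, and for each edge $uv$ with $u\in S$, $v\notin S$, the two spokes at $u$ next to $uv$ agree. If $Q-S$ is connected and contains a hexagonal face, then the coloring extends so that all edges with an end outside $S$ are consistent.

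\smallskip
Make all remaining vertices plain. Each neighbor in $S$ forbids one color. Since $Q$ is cubic, (F1) applies to $Q-S$, and the claim follows.

\paragraph{Walls.}
A \emph{wall} is a path of $Q$ along which the spokes on one side have colors $a,b,a,\dots$ and those on the other side have colors $b,a,b,\dots$, changing from vertex to vertex. Its edges are consistent and have color $c$.

Consider a wall $P$ from $v_0$ to a vertex $u$ that meets $K$ only in $v_0$. Let the spoke of $v_0$ on the side of $v_1$ have color $a$, and make $v_1,\dots,v_4$ plain with colors $c,b,c,a$. Then $e_0\cdots e_4=baabc$, and row~1 of Table~\ref{tab} colors the cap without a bad angle.

Let $y\notin P$ be a neighbor of $u$ with $uy\notin E(K)$. Color the spoke of $u$ in the face beyond the end of $P$ with $a$ or $b$, so that the two spokes next to $uy$ differ. The two spokes next to the remaining edge at $u$ then agree. If $P=\{v_0\}$, the spokes next to $uy$ differ already. Make $y$ plain. There are two options.
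\begin{itemize}
\item Give $y$ color $c$, and give $uy$ color $a$ or $b$.
\item Give $y$ color $a$ or $b$, and give $uy$ color $c$.
\end{itemize}
In both cases the two triangles on $uy$ have exactly one bad angle between them, and we can choose which triangle contains it. It lies at $u$ in the first case and at the center in the second.

\medskip\noindent\textbf{Claim 2.}
Every angle of a triangle on an edge $uy\in E(Q)\setminus E(K)$ can be made the only bad angle.

\smallskip
Let $f$ be the face at $y$ that does not contain $u$. Suppose first that $f$ is disjoint from $K$. Choose a hexagon $f'$ adjacent to $f$ that avoids $u$, $y$ and $K$. This is possible: two neighbors of $f$ meet $\{u,y\}$, at most two meet $K$, and at most one is a pentagon. If $f$ is itself a pentagon, only the first restriction occurs.

If $u\in K$, take $P=\{u\}$. Otherwise, apply (F2) in $Q/K$ with $D=f\cup f'$ to obtain a path $P$ from $K$ to $u$. By symmetry, $P$ starts at $v_0$. Put $S=V(K)\cup V(P)\cup\{y\}$. The only edges inside $S$ are those of $K$, those of $P$, and $uy$. The graph $Q-S$ contains $f'$. It is connected, because the other two neighbors of $y$ are joined by $f-y$. So the wall construction and Claim~1 give the required colorings for the angles at $u$ and at the centers.

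Now suppose $f$ meets $K$. Denote the hexagon on $e_i$ by $h_i=v_ir_is_it_ir_{i+1}v_{i+1}$. Let $g$ be the face at $r_0$ other than $h_0,h_4$, and let $s'$ be the neighbor of $s_0$ outside $h_0$. Up to symmetry, $(u,y)$ is one of $(r_0,v_0)$, $(s_0,r_0)$ and $(s',s_0)$. The reversed pairs fall under the previous case, so the angles at the centers are done. It remains to find walls that allow color $c$ at $y$.
\begin{itemize}
\item For $(r_0,v_0)$, take $P=v_1r_1t_0s_0r_0$, and orient the pattern on $K$ so that $v_0$ gets $c$.
\item For $(s_0,r_0)$, take $P=v_1r_1t_0s_0$, and orient the pattern so that $v_0$ gets $a$.
\item For $(s',s_0)$, take the path that starts with $v_0r_0t_4$ and follows $g$ to $s'$.
\end{itemize}
Here $S$ is the vertex set of $K\cup h_0$ or of $K\cup g$. All edges inside $S$ except $uy$ are consistent, and $Q-S$ is connected. Claim~1 completes the proof of Claim~2.

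\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
row&$e_0\cdots e_4$&$z_0\cdots z_9$&$d_0\cdots d_4$&bad angle in the cap\\\hline
1&$baabc$&$ca\ bc\ bc\ ac\ ba$&$cabab$&none\\
2&$acabc$&$bc\ ba\ bc\ ac\ ba$&$acbac$&none\\
3&$aaabc$&$bc\ bc\ bc\ ac\ ba$&$aabac$&$d_0d_1$\\
4&$aaabc$&$bc\ bc\ bc\ ac\ ba$&$acbac$&$d_1z_3$\\
5&$aaabc$&$bc\ ba\ bc\ ac\ ba$&$acbac$&$e_1z_3$\\
6&$aaabc$&$bc\ cb\ cb\ ac\ ba$&$bacac$&$z_1z_2$\\
7&$aabac$&$bc\ bc\ aa\ bc\ ba$&$abcac$&$z_4z_5$
\end{tabular}
\caption{Colorings of the cap.}\label{tab}
\end{table}

\paragraph{The remaining angles.}
Up to symmetry, there are five angles in the cap and two in the outer triangles along $K$. In each case below, Claim~1 colors the rest of the graph.
\begin{itemize}
\item Plain colors $b,c,b,c,a$ on $v_0,\dots,v_4$ give the word $aaabc$. Rows 3--6 then handle four of the angles in the cap.
\item With the same vertex colors, change $e_1$ to $c$ and use row~2. The only bad angle is at $v_1$, in the outer triangle on $e_1$.
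\item Use plain colors $a,c,b,c,a$, give $e_4$ color $c$, and use row~1. The only bad angle is at the center, in the outer triangle on $e_4$.
\item Take the wall $v_0r_0s_0t_0r_1s_1t_1r_2v_2$ with $\varphi(v_0,h_0)=\varphi(v_2,h_1)=b$, and give $v_1,v_3,v_4$ the plain colors $c,c,b$. This yields the word $aabac$, and row~7 handles the last angle.\qedhere
\end{itemize}
\end{proof}

\section{Fractional colorings}\label{s:frac}

We use the standard fact that $\chi_f(G)\le r$ if and only if $G$ has a random independent set that contains each vertex with probability at least $1/r$. By discarding vertices at random, these probabilities can be made exactly $1/r$.

\subsection{Large minimum degree does not suffice}

\begin{theorem}\label{t:deg}
There is an $\varepsilon>0$ such that, for every $k\ge1$, some arrangement of $32(k+1)$ pseudocircles has $\chi_f\ge3+\varepsilon$, although each pseudocircle crosses at least $k$ others.
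\end{theorem}

\begin{lemma}\label{l:mark}
There is an arrangement of 32 pseudocircles whose graph has a subgraph $\Gamma$ with $\chi_f(\Gamma)>3$ that omits an edge of every pseudocircle.
\end{lemma}

The theorem follows at once. For each of the 32 pseudocircles, choose a point inside an omitted edge and draw $k$ tiny, pairwise crossing circles around it. The new arrangement graph still contains $\Gamma$.

To prove the lemma, we replace two edges of the Moser spindle by gadgets, in the spirit of Havel's quasi-edge~\cite{H}. The difficulty is to prevent any two curves from crossing three times.

\begin{proof}[Proof of Lemma~\ref{l:mark}]
We draw \emph{diagrams} from bottom to top and record the curves met by a horizontal line as a word. A step opens a new curve by inserting two equal adjacent letters, creates a crossing by swapping adjacent letters, or closes a curve by deleting two equal adjacent letters. One arrow below may perform two steps.

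A diagram is \emph{legal} if no curve crosses itself and no two curves cross more than twice. A legal diagram that starts with the empty word extends to an arrangement. To see this, join the two ends of every open curve by a semicircle above the diagram, in general position. Two semicircles cross exactly when their ends alternate, and this happens exactly when the two curves have crossed once.

We will mark the edges that form $\Gamma$. Suppose that $\chi_f(\Gamma)\le3$. Take a random independent set $J$ of $\Gamma$ that contains every vertex with probability $1/3$, and discard outcomes of probability zero. Then:
\begin{center}
$(*)$\quad If no outcome contains two of three given vertices, every outcome contains one of them.
\end{center}

The \emph{source} of a position in a word is the first vertex reached by following its curve back into the part already drawn. A \emph{blocker} is a legal piece of diagram with marked edges that starts with the word $0123$ and has two properties. First, when it is placed on four consecutive positions, no outcome of such a set $J$ contains all four sources. Second, every curve that it closes has an unmarked edge. Its \emph{cost} is the set of pairs among $0,1,2,3$ that cross in it. In our blockers, each of these pairs crosses only once.

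\paragraph{A first blocker.}
Let $B_1$ consist of four rounds:
\begin{align*}
0123&\to01TT23\to0T12T3\to0T21T3,\\
0T21T3&\to02TT13\to20TT31\to2T03T1,\\
2T03T1&\to2T0SS3T1\to2TS03ST1\to2TS30ST1,\\
2TS30ST1&\to2ST30TS1\to2S3TT0S1\to23STTS01.
\end{align*}
Then close $T$, and then $S$. Name the crossings within each round by their two curves. The rounds create the following triangles:
\[
\begin{array}{ll}
\text{round 1: }(1T,2T,12),\qquad&\text{round 2: }(2T,02,0T),\ (1T,13,3T),\\
\text{round 3: }(0S,3S,03),&\text{round 4: }(ST,3T,3S),\ (ST,0T,0S).
\end{array}
\]
In each triple, each of the first two vertices is adjacent to a source or to the last vertex of an earlier triple. Mark these connecting edges, the six triangles, and the edge that closes $S$.

If all sources lie in $J$, then by $(*)$ and induction so does the last vertex of every triple. But the edge that closes $S$ joins the last vertices of the two triples of round~4, which is a contradiction. The edge that closes $T$ is unmarked, and so are the edges of $S$ between rounds 3 and 4. Each of $S,T$ crosses any other curve at most twice. Hence $B_1$ is a blocker of cost $\{02,03,12,13\}$.

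\paragraph{Reducing the cost.}
Given a blocker $B$, define $D(B)$ as follows. Perform
\begin{equation}\label{e:D}
0123\to01UU23\to0U12U3\to U0123U\to U01WW23U\to U0W12W3U.
\end{equation}
Then place $B$ on $U0W1$ and its mirror image on $2W3U$.

On the left, mark the edges from $1U$ to $0U$ and to $1W$, and the edges from the sources of $0$ and $1$ to $0U$ and $1U$. Do the same on the right. Also mark the edge of $W$ between $1W$ and $2W$.

The left copy of $B$ has only two distinct sources, $0U$ and $1W$, so no outcome contains both. Thus $(*)$ applies to $0U,1U,1W$. If the sources of $0$ and $1$ lie in $J$, it follows that $1W\in J$. Likewise, the sources of $2$ and $3$ force $2W\in J$. As $1W$ and $2W$ are adjacent, $D(B)$ is a blocker provided it is legal.

The pairs crossed in \eqref{e:D} are $0U,1U,2U,3U,1W,2W$, once each. Two copies of $B_1$ add the crossings
\[
UW,\ 1U,\ 0W,\ 01\qquad\text{and}\qquad UW,\ 2U,\ 3W,\ 23 .
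\]
A curve opened inside a copy has no crossings outside it. So $B_2=D(B_1)$ is legal and has cost $\{01,23\}$. Two copies of $B_2$ add only $0U,1W,3U,2W$. So $B_3=D(B_2)$ is legal and has empty cost.

\paragraph{The arrangement.}
Begin with $\alpha\alpha\beta\beta\to\alpha\beta\alpha\beta$. The single crossing $h$ is the source of all four positions. Place $D(B_3)$ on them. In \eqref{e:D}, each of $\alpha,\beta$ crosses $U$ twice and $W$ once. Each copy of $B_3$ starts with four distinct curves and adds no crossing among them. The whole diagram is therefore legal.

No outcome of $J$ contains $h$, although $h$ has probability $1/3$. This contradiction shows that $\chi_f(\Gamma)>3$. The blockers $B_1,B_2,B_3$ open $2,6,14$ curves, respectively, so there are $4+2\cdot14=32$ curves in all. Closed curves have unmarked edges by construction, and open curves have them along their semicircles.
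\end{proof}

\subsection{Highly connected intersection graphs}

The intersection graphs in Theorem~\ref{t:deg} have small separators. This cannot be avoided.

\begin{theorem}\label{t:conn}
Let $\A$ be an arrangement of $n$ pseudocircles with arrangement graph $G$.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a $\kappa$ such that $\chi_f(G)\le3+\varepsilon$ whenever the intersection graph is $\kappa$-connected.
\item[(ii)] For fixed $d>1/2$, if the intersection graph has minimum degree at least $dn$, then $\chi_f(G)\le3+O(\log n/n)$.
\end{enumerate}
\end{theorem}

Call a nonempty set $\mathcal S\subseteq\A$ a \emph{frame} if it induces a connected subgraph of the intersection graph and every other pseudocircle crosses a member of $\mathcal S$.

\begin{lemma}\label{l:frame}
Deleting the vertices that lie on a frame leaves a 3-colorable graph.
\end{lemma}

\begin{proof}
Chiu et al.\ show by a sweeping argument that if a pseudocircle crosses all others, then the vertices on either side of it induce a 3-colorable graph \cite[Claim~1 in the proofs of Theorems 10 and~12]{C}.

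Each face of $\mathcal S$ is an open disk, and it contains no entire pseudocircle. Shrink it slightly to a closed disk, which we may take to be round. The other pseudocircles meet this disk in arcs with both ends on its boundary, and any two arcs cross at most twice. Close each arc separately outside the disk, by an arc of a circle orthogonal to the boundary, and perturb to general position. Two of the added arcs cross once if their ends alternate, and are disjoint otherwise. We thus obtain an arrangement in which the boundary of the disk crosses every other curve. The quoted result colors the vertices inside the disk. Different faces of $\mathcal S$ can be colored independently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conn}]
(i) Planar graphs of maximum degree 4 are fractionally fragile~\cite{Dv}. That is, for each $\eta>0$ there is an $s$ such that every such graph has a random vertex set $X$ with the following properties: each vertex lies in $X$ with probability at most $\eta$, and deleting $X$ leaves components with at most $s$ vertices.

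Take $\kappa>2s$. A component of $G-X$ meets at most $2s$ pseudocircles, and the remaining pseudocircles form a frame. By Lemma~\ref{l:frame}, $G-X$ is 3-colorable. A random color class contains each vertex with probability at least $(1-\eta)/3$. Hence $\chi_f(G)\le3/(1-\eta)$.

(ii) Let $n$ be large. Put each pseudocircle into $\mathcal S$ independently with probability $q=3\ln n/((2d-1)n)$. Any two pseudocircles have at least $(2d-1)n$ common neighbors. So, with probability at least $1-1/n$, every pair has a common neighbor in $\mathcal S$, and then $\mathcal S$ is a frame. In that event take a random color class from Lemma~\ref{l:frame}, and otherwise take the empty set. Each vertex is chosen with probability at least $(1-2q-1/n)/3$.
\end{proof}

\section{Discussion}\label{s:disc}

Theorem~\ref{t:anti} shows that the pseudocircle version of Conjecture~\ref{c:main} cannot be proved by coloring the projective quotient. It does not give a counterexample on the sphere, where there are two black pentagons and the parity obstruction disappears. We also leave open parts (a) and (b) of \cite[Conjecture~17]{C}, which concern intersecting arrangements. The arrangements of Theorem~\ref{t:crit} are not intersecting, and we do not know whether they can be realized by circles.

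Theorem~\ref{t:flow} suggests a different strengthening of Conjecture~\ref{c:main}.

\begin{question}
Is it true that $x+y+z$ never divides the flow enumerator $F$ of a great-pseudocircle arrangement?
\end{question}

A positive answer would prove the conjecture. The congruence in Corollary~\ref{c:nine} should not be expected to suffice: a hand calculation, not reproduced here, gives $9\mid N$ for one arrangement of six great-circles.

Finally, let $d^*$ be the infimum of all $d$ for which minimum degree $dn$ in the intersection graph forces $\chi_f\le3+o(1)$. Theorems~\ref{t:deg} and~\ref{t:conn} give $1/32\le d^*\le1/2$. The exact value is unknown.

\end{document}
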